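\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{announce}[1]
 {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}
 {\par\medskip}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tr}{\mathrm{tr}}
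\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Watatani's finiteness theorem by averaging and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the Ghosh--Palcoux extension of Watatani's finiteness theorem to monoidal categories. To each split separable subalgebra of a connected algebra $X$ we attach a determinant, which is a polynomial function on $\End(X)$ of degree at most $n=\dim\End(X)$. These functions are linearly independent, so there are at most $\binom{2n}{n}$ such subalgebras. Under weak positivity, every Frobenius subalgebra is among them. The proof uses only the axioms and linear algebra.

As an application of the same determinants, an irreducible subfactor of index $d$ has at most $\exp(O(\sqrt d\,\log^2 d))$ intermediate subfactors.
\end{abstract}

\maketitle

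\section{Introduction}

Since the work of Vaughan Jones \cite{J83}, an irreducible \emph{subfactor} of finite index has been viewed as a generalized finite group, with the intermediate subfactors in the role of subgroups. In line with this picture, Yasuo Watatani \cite{Wat96} showed that there are only finitely many intermediate subfactors. Explicit bounds were then found by Longo \cite{Lon03} and by Bakshi, Das, Liu and Ren \cite{BDLR19}.

In categorical terms, such a subfactor is a \emph{connected Frobenius algebra}, and its intermediate subfactors are \emph{Frobenius subalgebras}. Mainak Ghosh and Sebastien Palcoux \cite[Theorem 9.6]{GP25} extended Watatani's theorem to this setting, replacing unitarity by \emph{weak positivity}. Their conclusion is that certain subsets of the Frobenius subalgebra poset, the \emph{coherent sublattices}, are finite. Our purpose is to give a simpler proof of their theorem. We keep their hypotheses, whose terminology is recalled in \S\ref{sec:positivity}, and we bound the whole poset.

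\begin{announce}{thm:main}
Consider a $\CC$-linear abelian rigid monoidal category $\mC$, with $\End_\mC(\one)=\CC$ and with a quasi-pivotal structure $\phi$. Let $X$ be a connected Frobenius algebra of finite length in $\mC$. Assume that $X$ is $\phi_X$-weakly positive, that $\phi_X$ is an algebra isomorphism, and that $n=\dim\End_\mC(X)$ is finite. Then the Frobenius subalgebra poset of $X$ has at most $\binom{2n}{n}$ elements. In particular, all its coherent sublattices are finite.
\end{announce}

We know of two earlier routes to this finiteness. The proof in \cite{GP25} adapts \cite{BDLR19}. It establishes categorical exchange relations and Landau's theorem, and it bounds a formal angle using the sum and the intersection of two subalgebras, which is where coherence is needed. It ends with a compactness argument and an induction on the height of the lattice.

The second route, and the closest work to ours, is due to Azzouz, Ghosh and Palcoux \cite{AGP26}, who identified \emph{separability} as the relevant hypothesis. They prove that a connected algebra in a Hom-finite monoidal category over an algebraically closed field has finitely many split separable subalgebras, with no coherence assumption \cite[Theorem 1.1(3) and Corollary 8.3]{AGP26}. Their method is deformation theory. The Krull--Schmidt theorem leaves finitely many underlying objects. Hochschild cohomology vanishes in degrees two and one, so a tangent space criterion shows that separable algebra structures, and then their embeddings, have open orbits under suitable algebraic groups. Finally, a variety has finitely many open orbits.

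We prove this finiteness directly, over any field, and with a bound.

\begin{announce}{thm:count}
Let $X$ be a connected algebra in a $\kk$-linear monoidal category $\mC$, with $n=\dim\End_\mC(X)$ finite. Then $X$ has at most $\binom{2n}{n}$ split separable subalgebras.
\end{announce}

Here is the argument. Each such subalgebra $B$ is the range of a right $B$-linear projection $p_B$. Average $p_B$ over a second subalgebra $A$. By connectedness, the result acts on $A$ and on $B$ by one and the same scalar. So if $B$ is not contained in $A$, this scalar is still an eigenvalue modulo $A$, whereas for $B=A$ it is not. The determinant that detects this is a polynomial $D_A$ in $p_B$, of degree at most $n$. The matrix $(D_A(p_B))_{A,B}$ is unitriangular, so the $D_A$ are linearly independent.

The complete proof consists of a few one-line identities (\S\ref{sub:averaging}), the determinant argument (\S\ref{sec:finite}), and a short computation showing that weak positivity implies separability (\S\ref{sec:positivity}). It uses no angles, compactness, lattice operations, cohomology, algebraic geometry or Krull--Schmidt theorem. Only definitions are taken from \cite{GP25}.

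The ingredients have the following origins. The averaging is that of Maschke's theorem. For Frobenius subalgebras, the two absorption identities in Lemma~\ref{lem:average} are essentially those of \cite[\S3.4]{GP25}, which come from Landau's theorem (see \cite{GJ07}). Bounding the size of a set by attaching independent polynomials to its members is a standard device in combinatorics \cite{Koo76,BF92}. What we add is the determinant $D_A$, which turns these identities directly into finiteness.

For separable Frobenius subalgebras, B\'ezout's inequality gives the bound $2^{n-1}$ \cite[Theorem 1.3]{AGP26}, which is better than $\binom{2n}{n}$. However, our determinants can also be taken on smaller spaces. We do this in \S\ref{sec:subfactors}, which is not needed for Theorem~\ref{thm:main}. For large index $d$, the outcome improves on the exponential bounds $9^d$ of \cite{BDLR19} and $2^{\lfloor d\rfloor-1}$ of \cite[Corollary 1.5]{AGP26}.

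\begin{announce}{thm:subfactor}
An irreducible inclusion of $\mathrm{II}_1$ factors of finite index $d$ has at most $(d+1)^{(1+\sqrt d)\log_2 d}$ intermediate subfactors.
\end{announce}

\tableofcontents

\section{Separable subalgebras}\label{sec:separable}

Let $\kk$ be a field and let $\mC$ be a $\kk$-linear monoidal category, which we may take to be strict. Our general reference is \cite{EGNO15}. All algebras are associative and unital.

\subsection{Basic definitions}

\begin{definition}
An algebra $(X,m,e)$ in $\mC$ is \emph{connected} if $\dim\Hom_\mC(\one,X)=1$. In this case $\Hom_\mC(\one,X)=\kk e$, because $e=0$ would force $\id_X=m\circ(e\otimes\id_X)=0$.
\end{definition}

\begin{definition}\label{def:sub}
A \emph{subalgebra} of $X$ is an algebra $(A,m_A,e_A)$ with a unital algebra monomorphism $i_A:A\to X$. We write $B\le A$ if $i_B$ factors through $i_A$. We identify $A$ and $B$ when $A\le B\le A$, so that $\le$ is a partial order. The subalgebra $A$ is called:
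\begin{itemize}
\item \emph{split} if there is a morphism $\pi:X\to A$ in $\mC$ with $\pi\circ i_A=\id_A$;
\item \emph{separable} if there is a morphism $u:\one\to A\otimes A$ with
\[
m_A\circ u=e_A,\qquad (m_A\otimes\id_A)\circ(\id_A\otimes u)=(\id_A\otimes m_A)\circ(u\otimes\id_A).
\]
\end{itemize}
\end{definition}

\begin{notation}\label{not:elements}
We write morphisms with variables. The letters $x$, $a$, $b$ stand for input tensor factors $X$, $A$, $B$. Juxtaposition is multiplication, $1$ is the unit, and the algebra morphisms $i_A$, $i_B$ are omitted. The two output factors of $u$ are written $u'$ and $u''$. Thus separability reads
\begin{equation}\label{eq:sep}
u'u''=1,\qquad au'\otimes u''=u'\otimes u''a.
\end{equation}
No variable is ever repeated or moved past another one, and $u'$, $u''$ are always adjacent. Each formula is therefore a planar string diagram written on one line, and each equality is an equality of morphisms in $\mC$.
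\end{notation}

\subsection{Averaging}\label{sub:averaging}

Let $X$ be a connected algebra, and let $R:=\End_\mC(X)$, with composition as product. Let $\cS$ be the poset of split separable subalgebras of $X$. For each $A\in\cS$, fix a representative together with morphisms $\pi$ and $u$ as in Definition~\ref{def:sub}.

\begin{lemma}\label{lem:projection}
For each $A\in\cS$, there is $p_A\in R$ which factors through $i_A$ and satisfies
\[
p_A(a)=a,\qquad p_A(xa)=p_A(x)\,a.
\]
\end{lemma}

\begin{proof}
Put $p_A(x):=\pi(xu')\,u''$, that is,
\[
p_A=i_A\circ m_A\circ\bigl((\pi\circ m\circ(\id_X\otimes i_A))\otimes\id_A\bigr)\circ(\id_X\otimes u).
\]
By \eqref{eq:sep}, we have $p_A(a)=au'u''=a$ and $p_A(xa)=\pi(xau')\,u''=\pi(xu')\,u''a=p_A(x)\,a$.
\end{proof}

\begin{lemma}\label{lem:average}
For each $A\in\cS$, there is a linear map $T_A:R\to R$ such that:
\begin{enumerate}
\item\label{it:A} $T_A(f)\circ p_A=0$ for all $f\in R$;
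\item\label{it:B} $T_A(p_B)\circ p_B=0$ for all $B\in\cS$;
\item\label{it:id} $T_A(p_A)\in\id_X+p_AR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the morphism fixed for $A$. Define the \emph{average} of $f\in R$ over $A$ by $\widehat f(x):=u'f(u''x)$, that is,
\[
\widehat f=m\circ\bigl(i_A\otimes(f\circ m\circ(i_A\otimes\id_X))\bigr)\circ(u\otimes\id_X).
\]
Since $X$ is connected, $\widehat f\circ e=c(f)\,e$ for a unique scalar $c(f)$. In other words, $u'f(u'')=c(f)1$. Put
\[
T_A(f):=c(f)\,\id_X-\widehat f,
\]
which is linear in $f$. By \eqref{eq:sep} and by Lemma~\ref{lem:projection} for $B$, respectively,
\begin{align*}
\widehat f(a)&=u'f(u''a)=au'f(u'')=c(f)\,a,\\
\widehat{p_B}(b)&=u'p_B(u''b)=u'p_B(u'')\,b=c(p_B)\,b.
\end{align*}
Thus $T_A(f)\circ i_A=0$ and $T_A(p_B)\circ i_B=0$, which give (\ref{it:A}) and (\ref{it:B}).

For (\ref{it:id}), we have $u'p_A(u'')=u'u''=1$, so $c(p_A)=1$. Moreover, $\widehat{p_A}(x)=u'p_A(u''x)$ is a product of two factors in $A$. Hence $\widehat{p_A}$ factors through $i_A$, and so $\widehat{p_A}=p_A\circ\widehat{p_A}\in p_AR$.
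\end{proof}

\section{Weak positivity}\label{sec:positivity}

This section recalls the terminology of \cite{GP25} and shows that the Frobenius subalgebras in Theorem~\ref{thm:main} belong to $\cS$.

A \emph{Frobenius algebra} is an algebra $(X,m,e)$ with a counital coalgebra structure $(\delta,\epsilon)$ such that
\begin{equation}\label{eq:frob}
(m\otimes\id_X)\circ(\id_X\otimes\delta)=\delta\circ m=(\id_X\otimes m)\circ(\delta\otimes\id_X).
\end{equation}
As in \cite[Remark 2.6]{GP25}, the dual of a Frobenius algebra is always taken to be $X^*=X$, with $\ev_X=\epsilon\circ m$ and $\coev_X=\delta\circ e$. The dual $f^*:Z\to Y$ of a morphism $f:Y\to Z$ between two such objects is then characterized by
\begin{equation}\label{eq:dual}
(f\otimes\id_Y)\circ\coev_Y=(\id_Z\otimes f^*)\circ\coev_Z,
\end{equation}
and the \emph{trace} of $f\in\End_\mC(X)$ is $\tr(f)=\epsilon\circ m\circ(f\otimes\id_X)\circ\coev_X$.

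\begin{definition}[{\cite[Definitions 3.6, 3.14 and 3.16]{GP25}}]\label{def:frobsub}
A \emph{Frobenius subalgebra} of $X$ is a Frobenius algebra $A$ with a unital algebra monomorphism $i_A:A\to X$ satisfying $i_A^*\circ i_A=\id_A$ and $i_A^{**}=i_A$. Its idempotent is $b_A:=i_A\circ i_A^*$. Two Frobenius subalgebras $A$ and $B$ are \emph{equivalent} if $i_A=i_B\circ j$ and $i_A^*=j^{-1}\circ i_B^*$ for some isomorphism $j:A\to B$. The equivalence classes are the elements of the \emph{Frobenius subalgebra poset}.
\end{definition}

\begin{remark}\label{rk:classes}
The second condition on $j$ follows from the first. Indeed, if $i_A=i_B\circ j$, then $i_A^*=j^*\circ i_B^*$, so $\id_A=i_A^*\circ i_A=j^*\circ j$ and $j^*=j^{-1}$. Hence an element of the Frobenius subalgebra poset is determined by its underlying subalgebra in the sense of Definition~\ref{def:sub}.
\end{remark}

\begin{definition}[{\cite[\S2 and Definition 6.1]{GP25}}]
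A \emph{quasi-pivotal structure} on a rigid monoidal category is a natural isomorphism $\phi$ from the identity functor to the double dual. For a Frobenius algebra $X$, we thus have $\phi_X\in\End_\mC(X)$. When $\End_\mC(\one)=\CC$, one calls $X$ \emph{$\phi_X$-weakly positive} if $\tr(\phi_X\circ b)>0$ for all nonzero idempotents $b\in\End_\mC(X)$.
\end{definition}

The next lemma is a variant of the known fact that a connected Frobenius algebra of nonzero dimension is symmetric and special; compare \cite[Corollary 3.10 and Lemma 3.11]{FRS02}. The corresponding step in \cite[\S\S3.4--3.5]{GP25} passes through the exchange relations and Landau's theorem.

\begin{lemma}\label{lem:separable}
Let $A$ be a Frobenius subalgebra of a connected Frobenius algebra $X$. Suppose that some $\alpha\in\End_\mC(X)$ satisfies $\alpha\circ m=m\circ(\alpha\otimes\alpha)$ and $\tr(\alpha\circ b_A)\neq0$. Then $A$ is split and separable.
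\end{lemma}

\begin{proof}
The subalgebra $A$ is split by $i_A^*$. Put $w:=\coev_A=\delta_A\circ e_A$. Inserting the unit in either input of \eqref{eq:frob} for $A$ gives
\[
aw'\otimes w''=\delta_A(a)=w'\otimes w''a.
\]
By connectedness, $\alpha(w')\,w''=t1$ for some $t\in\kk$. Applying \eqref{eq:dual} to $f=i_A^*$ and using $i_A^{**}=i_A$, we get $(b_A\otimes\id_X)\circ\coev_X=(i_A\otimes i_A)\circ w$. Hence $\tr(\alpha\circ b_A)=t\,(\epsilon\circ e)$, so $t\ne0$. Now
\[
t\,\alpha(a)=\alpha(a)\,\alpha(w')\,w''=\alpha(aw')\,w''=\alpha(w')\,w''a=t\,a.
\]
Therefore $\alpha\circ i_A=i_A$, and so $w'w''=t1$. Thus $u:=t^{-1}w$ satisfies \eqref{eq:sep}.
\end{proof}

\section{Watatani's finiteness theorem}\label{sec:finite}

We first count the split separable subalgebras, and then deduce the theorem of Ghosh and Palcoux.

\begin{theorem}\label{thm:count}
Let $X$ be a connected algebra in a $\kk$-linear monoidal category $\mC$, with $n=\dim\End_\mC(X)$ finite. Then $X$ has at most $\binom{2n}{n}$ split separable subalgebras.
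\end{theorem}

\begin{proof}
Let $A\in\cS$ and $f\in R$. By Lemma~\ref{lem:average}(\ref{it:A}), left multiplication by $T_A(f)$ kills the subspace $p_AR$, so it induces an operator on the vector space $R/p_AR$. Put
\[
D_A(f):=\det\bigl(T_A(f)\text{ on }R/p_AR\bigr),
\]
where a determinant on the zero space is $1$. Since $T_A$ is linear, $D_A$ is a polynomial function on $R\cong\kk^n$ of degree at most $n$. We claim that
\begin{equation}\label{eq:triangular}
D_A(p_A)=1,\qquad D_A(p_B)=0\quad\text{if }B\not\le A.
\end{equation}
The first equality holds because $T_A(p_A)$ induces the identity, by Lemma~\ref{lem:average}(\ref{it:id}). If $B\not\le A$, then $p_B\notin p_AR$, since otherwise $i_B=p_B\circ i_B$ would factor through $i_A$. So the class of $p_B$ in $R/p_AR$ is nonzero, and $T_A(p_B)$ kills it by Lemma~\ref{lem:average}(\ref{it:B}). This proves \eqref{eq:triangular}.

It follows that the functions $D_A$, for $A\in\cS$, are linearly independent. Indeed, given a nontrivial finite relation $\sum_A t_AD_A=0$, choose $B$ maximal among those with $t_B\neq0$. Evaluating at $p_B$ gives $t_B=0$, a contradiction. Hence $|\cS|$ is at most the number of monomials of degree at most $n$ in $n$ variables, which is $\binom{2n}{n}$.
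\end{proof}

\begin{theorem}\label{thm:main}
Consider a $\CC$-linear abelian rigid monoidal category $\mC$, with $\End_\mC(\one)=\CC$ and with a quasi-pivotal structure $\phi$. Let $X$ be a connected Frobenius algebra of finite length in $\mC$. Assume that $X$ is $\phi_X$-weakly positive, that $\phi_X$ is an algebra isomorphism, and that $n=\dim\End_\mC(X)$ is finite. Then the Frobenius subalgebra poset of $X$ has at most $\binom{2n}{n}$ elements. In particular, all its coherent sublattices are finite.
\end{theorem}

\begin{proof}
Let $A$ be a Frobenius subalgebra. The idempotent $b_A$ fixes $e=i_A\circ e_A\ne0$, so it is nonzero, and $\tr(\phi_X\circ b_A)>0$. By Lemma~\ref{lem:separable} with $\alpha=\phi_X$, the subalgebra $A$ is split and separable. By Remark~\ref{rk:classes}, the Frobenius subalgebra poset therefore injects into $\cS$, and Theorem~\ref{thm:count} applies.
\end{proof}

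\begin{remark}
The proof does not use that $\mC$ is abelian, that $X$ has finite length, or that $\phi$ is natural. Weak positivity is used only to know that $\tr(\phi_X\circ b_A)\neq0$.
\end{remark}

\begin{example}
Let $G$ be a finite group, and let $X=\CC G$ in the category of $G$-graded vector spaces. Then $R$ is the algebra of functions on $G$. For a subgroup $H$, the projection $p_{\CC H}$ is the indicator function of $H$, and $u=|H|^{-1}\sum_{h\in H}h^{-1}\otimes h$. We find
\[
D_{\CC H}(f)=\prod_{g\notin H}\ \frac1{|H|}\sum_{h\in H}\bigl(f(h)-f(hg)\bigr).
\]
The vanishing in \eqref{eq:triangular} expresses that $|H\cap K|=|Hg\cap K|$ for every subgroup $K$ and every $g\in K$.
\end{example}

\section{Intermediate subfactors}\label{sec:subfactors}

The degree of $D_A$ drops if $R$ is replaced by a left ideal. We keep the hypotheses of Theorem~\ref{thm:count}.

\begin{lemma}\label{lem:ideal}
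Let $V$ be a left ideal of $R$ of dimension $v$. As $A$ runs over $\cS$, the subspace $p_AV$ takes at most $\binom{n+v}{v}\le(n+1)^v$ values.
\end{lemma}

\begin{proof}
Choose one $A$ for each value, and let $D_A^V(f)$ be the determinant of left multiplication by $T_A(f)$ on $V/p_AV$. By Lemma~\ref{lem:average}, this is a well-defined polynomial function on $R$ of degree at most $v$, with $D_A^V(p_A)=1$, and with $D_A^V(p_B)=0$ whenever $p_BV\not\subseteq p_AV$. As in Theorem~\ref{thm:count}, now ordering the subspaces by inclusion, these functions are linearly independent. There are $\binom{n+v}{v}$ monomials of degree at most $v$ in $x_1,\dots,x_n$, and each is a product of $v$ factors taken from $1,x_1,\dots,x_n$.
\end{proof}

Let $N\subseteq M$ be an inclusion of $\mathrm{II}_1$ factors with $N'\cap M=\CC$ and $d=[M:N]<\infty$. Every intermediate von Neumann algebra $P$ is then a $\mathrm{II}_1$ factor, and we write $E_P$ for the trace-preserving conditional expectation onto $P$. We use three standard facts.
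\begin{itemize}
\item[(a)] The index is multiplicative, and a proper inclusion has index at least $2$ \cite{J83}.
\item[(b)] There is a finite family $(\lambda_j)$ in $P$ with $\sum_j\lambda_j\lambda_j^*=[P:N]$ such that, for all $a\in P$, one has $a=\sum_j\lambda_jE_N(\lambda_j^*a)=\sum_jE_N(a\lambda_j)\lambda_j^*$ \cite[Proposition 1.3]{PP86}.
\item[(c)] The algebra of $N$-bimodule endomorphisms of $M$ is the $C^*$-algebra $N'\cap M_1$, where $M_1$ is the basic construction, and its dimension is at most $d$ (see \cite{PP86,BDLR19} and \cite[\S1]{AGP26}).
\end{itemize}

\begin{theorem}\label{thm:subfactor}
An irreducible inclusion of $\mathrm{II}_1$ factors of finite index $d$ has at most $(d+1)^{(1+\sqrt d)\log_2 d}$ intermediate subfactors.
\end{theorem}

\begin{proof}
Take $X=M$ in the category of algebraic bimodules over the $\CC$-algebra $N$, with tensor product $\otimes_N$. It is connected, since $\Hom(N,M)\cong N'\cap M$. An intermediate subfactor $P$ is a subalgebra split by $E_P$. It is separable, with $u=[P:N]^{-1}\sum_j\lambda_j\otimes\lambda_j^*$, because (b) gives
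\[
\sum_j a\lambda_j\otimes\lambda_j^*=\sum_{j,k}\lambda_k\otimes E_N(\lambda_k^*a\lambda_j)\lambda_j^*=\sum_k\lambda_k\otimes\lambda_k^*a\qquad(a\in P).
\]

By (c), $R$ is a direct sum of full matrix algebras, and $n=\dim R\le d$. Splitting these into columns, we write $R=V_1\oplus\dots\oplus V_\ell$, where $\ell\le n$ and each $V_k$ is a left ideal of dimension at most $\sqrt n$. For a subspace $U\subseteq R$, let $U(M)\subseteq M$ be the sum of the ranges of its elements. By Lemma~\ref{lem:ideal}, the family
\[
\mathcal W:=\{(p_PV_k)(M)\mid P\text{ an intermediate subfactor},\ 1\le k\le\ell\}
\]
has at most $n(n+1)^{\sqrt n}\le(d+1)^{1+\sqrt d}$ members.

Every intermediate subfactor $P$ is a sum of members of $\mathcal W$, namely $P=(p_PR)(M)=\sum_k(p_PV_k)(M)$. Starting from $N$, adjoin these members one at a time, skipping any that lies in the von Neumann algebra generated so far. By (a), each step at least doubles the index over $N$, so $P$ is reached in at most $h=\lfloor\log_2d\rfloor$ steps. We pad the list to length exactly $h$ with copies of $(p_NV_1)(M)\subseteq N$. Thus every $P$ is generated by $N$ and an $h$-tuple from $\mathcal W$, and there are at most $|\mathcal W|^h$ such tuples.
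\end{proof}

The last step imitates the classical count of subgroups by short generating sets. For an interval of finite groups of index $d$, that count gives $d^{\log_2d}$; see \cite{PS26} for sharp estimates. We do not know whether the factor $\sqrt d$ in our exponent is necessary.

\begin{question}
Is the number of intermediate subfactors of an irreducible subfactor of index $d$ at most $d^{O(\log d)}$?
\end{question}

\begin{thebibliography}{BDLR19}

\bibitem[AGP26]{AGP26} T.~A. Azzouz, M. Ghosh, S. Palcoux, \emph{Local Ocneanu rigidity for separable algebra objects}, arXiv:2609.10440 (2026).

\bibitem[BF92]{BF92} L. Babai, P. Frankl, \emph{Linear algebra methods in combinatorics}, lecture notes, University of Chicago, 1992.

\bibitem[BDLR19]{BDLR19} K.~C. Bakshi, S. Das, Z. Liu, Y. Ren, \emph{An angle between intermediate subfactors and its rigidity}, Trans. Amer. Math. Soc. 371 (2019), 5973--5991.

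\bibitem[EGNO15]{EGNO15} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem[FRS02]{FRS02} J. Fuchs, I. Runkel, C. Schweigert, \emph{TFT construction of RCFT correlators I: Partition functions}, Nuclear Phys. B 646 (2002), 353--497.

\bibitem[GP25]{GP25} M. Ghosh, S. Palcoux, \emph{Frobenius subalgebra lattices in tensor categories}, arXiv:2502.19876 (2025).

\bibitem[GJ07]{GJ07} P. Grossman, V.~F.~R. Jones, \emph{Intermediate subfactors with no extra structure}, J. Amer. Math. Soc. 20 (2007), 219--265.

\bibitem[J83]{J83} V.~F.~R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem[Koo76]{Koo76} T.~H. Koornwinder, \emph{A note on the absolute bound for systems of lines}, Indag. Math. 38 (1976), 152--153.

\bibitem[Lon03]{Lon03} R. Longo, \emph{Conformal subnets and intermediate subfactors}, Comm. Math. Phys. 237 (2003), 7--30.

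\bibitem[PS26]{PS26} S. Palcoux, P. Spiga, \emph{Sharp bounds for intervals in finite subgroup lattices}, arXiv:2609.10343 (2026).

\bibitem[PP86]{PP86} M. Pimsner, S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 57--106.

\bibitem[Wat96]{Wat96} Y. Watatani, \emph{Lattices of intermediate subfactors}, J. Funct. Anal. 140 (1996), 312--334.

\end{thebibliography}

\end{document}
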